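\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tT}{\tilde\Theta}

\begin{document}
\title{Tight Bounds for Randomized Agreement with a Global Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, the message complexity of \emph{implicit agreement} in synchronous complete $n$-node networks with a global coin. The best known algorithm, due to Augustine, Molla and Pandurangan (PODC 2018), succeeds with high probability and sends $\tO(n^{2/5})$ messages in expectation. We give an algorithm that sends $O(n^{1/4}\log^{3/2}n)$ messages in expectation, and we prove that $\Omega(n^{1/4})$ are necessary, whatever the running time and message size.
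The bounds extend to \emph{subset agreement}, in which $k$ designated nodes must all decide. For $2\le k\le n/2$ its complexity is $\tT(k^{3/4}n^{1/4})$ with a global coin and $\tT(\sqrt{kn})$ without one.
Finally, in the quantum routing model with a global coin, we solve implicit agreement with $O(\log^3 n)$ expected messages, improving the $\tO(n^{1/5})$ bound of Dufoulon, Magniez and Pandurangan (PODC 2025). Together with the lower bound, this gives an exponential gap between the classical and the quantum expected message complexity of agreement.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Agreement is one of the basic tasks of distributed computing. Each node holds an input bit, and the nodes must settle on one of the inputs. In the \emph{implicit} version at least one node must decide, and the others may stay undecided. In \emph{subset agreement} a given set of $k$ nodes must decide. In both versions most of the network may remain silent, so one can hope to use far fewer than $n$ messages.

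Kutten, Pandurangan, Peleg, Robinson and Trehan \cite{KPPRT} showed that this is possible for leader election. In their algorithm for complete networks, a few random candidates contact about $\sqrt n$ random \emph{referees} each. By the birthday paradox any two candidates share a referee, who tells them which one wins. They also showed that $\Omega(\sqrt n)$ messages are necessary, because with fewer messages the execution splits into \emph{influence clouds} that never meet.

A leader can decide on its own input, so $\tO(\sqrt n)$ messages suffice for implicit agreement. Augustine, Molla and Pandurangan \cite{AMP} proved that this is optimal with private coins. They then allowed the nodes a \emph{global coin}, a resource used for agreement since Rabin \cite{Rabin}, and found that it separates the two problems. Leader election still needs $\Omega(\sqrt n)$ messages, but implicit agreement can be solved in $O(1)$ rounds with $\tO(n^{2/5})$ expected messages. For subset agreement they obtained $\tO(\min\{kn^{2/5},n\})$ messages with a global coin and $\tO(\min\{k\sqrt n,n\})$ without one. The optimal exponent with a global coin was left open. To the best of our knowledge these upper bounds have not been improved, and no polynomial lower bound was known for implicit agreement with a global coin.

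Later work changed the model. Kumar and Molla \cite{KM} considered crash faults. Dufoulon, Magniez and Pandurangan \cite{DMP25} introduced the \emph{quantum routing model}, where a message may be addressed to a superposition of neighbors. For complete networks they obtained $\tO(n^{1/3})$ messages for leader election and, with a global coin, $\tO(n^{1/5})$ expected messages for implicit agreement. They later treated general networks \cite{DMP26}. The advantages shown in these papers are polynomial. An exponential advantage in message complexity was shown by Le Gall, Luce, Marchand and Roget \cite{LLMR} for a routing task on welded trees.

\subsection{Our Main Results}

We settle the classical complexity of both agreement problems, for every number $s$ of shared random bits. For algorithms that succeed with high probability,\footnote{This means with probability at least $1-1/n$. We assume throughout that $n$ is sufficiently large. The notations $\tO$ and $\tT$ hide factors polylogarithmic in $n$.} the expected number of messages is
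\[
\tT\bigl(n^{1/4}+2^{-s}\sqrt n\bigr)\quad\text{for implicit agreement,}
\]
and, for $2\le k\le n/2$,
\[
\tT\bigl(k^{3/4}n^{1/4}+2^{-s}\sqrt{kn}\bigr)\quad\text{for subset agreement.}
\]
Thus each shared bit halves the cost of implicit agreement until there are about $\frac14\log_2 n$ of them, and further bits do not help. The case $s=0$ gives the tight bound $\tT(\sqrt{kn})$ for subset agreement with private coins.

The algorithm (Theorem~\ref{thm:upper}) uses short messages, runs in $O(\log n)$ rounds, and does not need to know $k$. For implicit agreement we also improve on \cite{AMP} in constant time: $\tO(n^{1/3})$ messages suffice in eight rounds, and $O(n^{1/4+\eta})$ messages in $O(1)$ rounds for any fixed $\eta>0$ (Corollary~\ref{cor:implicit}). The lower bound (Theorem~\ref{thm:lower}) holds for any number of rounds and any message size.

In the quantum routing model with a global coin, we solve implicit agreement with $O(\log^3 n)$ expected messages and subset agreement with $O(k\log^2 n)$ (Theorem~\ref{thm:quantum}). So a standard problem on the complete network has an exponential quantum advantage. This advantage concerns the \emph{expected} number of messages, which is the measure used for the problem in \cite{AMP,DMP25}. We claim no such gap for worst-case message counts.

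\subsection{Technical Contributions}

We start from an idea of \cite{AMP}. The global coin selects a threshold $\theta$, and a node decides by comparing $\theta$ with a sampled estimate of the fraction $p$ of ones. The difficulty arises when $\theta$ is close to $p$. We let the nodes refine their estimates in stages, so that accuracy $\gamma$, which costs about $\gamma^{-2}$ messages, is needed only with probability $O(\gamma)$. Random thresholds with adaptive sampling also appear in the study of replicable algorithms \cite{ILPS,HIKLY}.

Once sampling becomes as expensive as a birthday collision, we break the tie through referees, as in \cite{KPPRT}. Two observations make this cheap. First, a node that is confident in its estimate never has to inform anybody, because its confidence implies that the winner of the tie-break holds the same opinion. Second, the sampled nodes can double as referees. An announcement sent to $\tO(n/q)$ random nodes then reaches \emph{everyone} who took $q$ samples, as in a probabilistic quorum system \cite{MRWW}. A suitable announcement rate ends the process at the right stage without knowledge of $k$.

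The lower bound builds on the influence clouds of \cite{KPPRT} and on the idea, from the private-coin bound of \cite{AMP}, of moving the input bias $p$ from $0$ to $1$. The new step is to bound the speed at which the outcome can change. For a fixed value of the global coin, an execution with $M\ll\sqrt n$ messages behaves like a forest of independent trees, and its outcome cannot flip when $p$ moves by a small multiple of $M^{-1/2}$. Hence one of $O(\sqrt M)$ fixed biases is expensive or error-prone for each coin value, and one bias is so for an $\Omega(M^{-1/2})$ fraction of the values. Care is needed because all $n$ nodes see their own inputs for free and may decide without communicating.

The quantum algorithm replaces sampling by amplitude estimation, as was done in \cite{DMP25}. Accuracy $\gamma$ now costs $\tO(1/\gamma)$, so in the staged scheme each stage has only logarithmic expected cost. Ambainis and de Wolf \cite{AdW} observed earlier, for query complexity, that averaging can magnify a quadratic speedup.

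\subsection{Distributed Computing Model}

The network is the complete graph on $n$ nodes. There are no faults. The nodes know $n$, start together, and proceed in synchronous rounds. Each node has ports $1,\dots,n-1$ and does not initially know where they lead. Our algorithms use no identifiers and send at most one $O(\log n)$-bit message per port and round (the $\mathcal{CONGEST}$ model). The lower bound allows unique identifiers from $\{1,\dots,n^4\}$ and messages of any size (the $\mathcal{LOCAL}$ model).

Each node has private coins. In addition, all nodes see the same $s$ unbiased random bits, called the \emph{global coin}. It is unlimited ($s=\infty$) unless we say otherwise. An \emph{instance} consists of the inputs, the port wiring, and the designated subset and identifiers, if any. It is fixed before any coin is tossed. Bounds on error probability and expected cost must hold for every instance.

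\subsection{Implicit and Subset Agreement}

Every node has an input in $\{0,1\}$ and may irrevocably \emph{decide} a bit. An execution achieves \emph{implicit agreement} if at least one node decides, all decisions are equal, and the decided bit is the input of some node.

In \emph{subset agreement} there is a set $S$ of $k\ge1$ \emph{members}, and each node knows whether it is a member. All members must decide the same bit, which must be the input of some node of the network.

\section{Randomized Agreement in Complete Networks}

We describe an algorithm for subset agreement and then apply it to a small random subset. Let $p$ be the fraction of nodes with input $1$. We may assume $s\le\lceil\log_2 n\rceil$, ignoring any further bits. The global coin gives a uniform $T\in\{0,\dots,2^s-1\}$ and the threshold $\theta=(T+\frac12)2^{-s}\in(0,1)$. Put $\Delta=|p-\theta|$. For every $x\ge0$,
\begin{equation}\label{eq:gap}
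\Pr[\Delta\le x]\le 2x+2^{-s}.
\end{equation}

Algorithm~\ref{alg:classical} follows a \emph{schedule} of $J=O(\log n)$ stages. The schedule consists of accuracies $1=\gamma_0\ge\gamma_1\ge\dots\ge\gamma_J>0$ and probabilities $a_1,\dots,a_J$ with $a_J=1$. We set
\[
\Lambda=\lceil5\ln n\rceil,\qquad q_j=\lceil\Lambda/\gamma_j^2\rceil,\qquad w_j=\lceil n\gamma_j^2\rceil .
\]
The \emph{standard schedule} has $\gamma_j=2^{-j}$ and $a_j=\min\{1,\Lambda16^j/n\}$, and ends at the first $j\ge1$ with $a_j=1$. A node samples from the network by choosing among its $n-1$ ports and itself.

\begin{algorithm}[ht]
\caption{Randomized Subset Agreement}\label{alg:classical}
Every member is initially \emph{active} and draws a uniform rank from $\{1,\dots,n^5\}$. Stage $j=1,\dots,J$ takes four rounds.
\begin{enumerate}
\item \textbf{Sampling (rounds 1 and 2).} Each active member draws $q_j$ nodes independently and uniformly. These are its \emph{referees}. It asks each distinct referee for its input and computes the mean $\hat p$ of the $q_j$ samples. Its \emph{opinion} is $1$ if $\hat p>\theta$, and $0$ otherwise.
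\item \textbf{Quiet decision.} If $|\hat p-\theta|>2\gamma_j$, the member decides its opinion and becomes inactive.
\item \textbf{Announcement (round 3).} Each member that is still active tosses a coin with heads probability $a_j$. On heads it sends $\langle\text{rank},\text{opinion}\rangle$ to a uniformly random set of $w_j$ nodes.
\item \textbf{Notification (round 4).} A node that received announcements forwards the one of highest rank to every member that queried it in this stage. An active member that made an announcement or was forwarded one decides the opinion in the highest-ranked of these, and becomes inactive.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:upper}
With any schedule, Algorithm~\ref{alg:classical} solves subset agreement with high probability in $4J$ rounds. With the standard schedule, its expected number of messages is
\[
O\Bigl(k\log n+(k\log n)^{3/4}n^{1/4}+2^{-s}\sqrt{kn\log n}\Bigr).
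\]
\end{theorem}

\begin{proof}
Imagine that every member makes its random choices for all stages in advance. Let $G$ be the event that
\begin{itemize}
\item the ranks are distinct;
\item every stage-$j$ estimate is within $\gamma_j$ of $p$, for all $j$; and
\item in every stage, each member's referees meet each member's announcement set.
\end{itemize}
By Hoeffding's inequality an estimate fails with probability at most $2e^{-2\Lambda}$. A given set of referees misses a given announcement set with probability $(1-w_j/n)^{q_j}\le e^{-\Lambda}\le n^{-5}$. A union bound gives $\Pr[\neg G]=O(J/n^3)$.

Let $b^*=1$ if $p>\theta$, and $b^*=0$ otherwise. The following hold on $G$.
\begin{enumerate}
\item[(a)] If some member decides quietly in stage $j$, then $\Delta>\gamma_j$. Hence every opinion formed in stage $j$ or later equals $b^*$.
\item[(b)] If a member is still active after step 2 of stage $j$, then $\Delta\le3\gamma_j$.
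\item[(c)] If there is an announcement in stage $j$, then all members still active decide the opinion of the highest-ranked announcer in that stage.
\end{enumerate}
Facts (a) and (b) follow from the triangle inequality. For (c), each active member has a referee that received the highest-ranked announcement, and this referee forwards it.

We first check correctness on $G$. If nobody ever announces, then all members decide quietly, since $a_J=1$, and by (a) they decide $b^*$. Otherwise let $j$ be the first stage with an announcement. By (c), all members that have not decided quietly decide one common stage-$j$ opinion. If anybody decided quietly, it did so by stage $j$, so by (a) both its decision and the common opinion equal $b^*$. Thus the members agree. If all inputs equal $b$, then every estimate equals $b$, and so does every opinion because $0<\theta<1$. If the inputs differ, either bit is valid.

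We now count messages for the standard schedule. An execution sends $O(Jn^2)$ messages, so $\neg G$ contributes $o(1)$ to the expectation. Stage $j$ costs at most $Y_j=3kq_j+w_jh_j$, where $h_j$ is the number of members whose stage-$j$ coin shows heads. Since $a_jw_j\le\Lambda4^j+1$, we have $\mathbb E[Y_j]\le5k\Lambda4^j$. In particular the first three stages cost $O(k\Lambda)$.

Suppose that $G$ holds and some member is active at the start of stage $j\ge4$. By (b), $\Delta\le3\gamma_{j-1}<\gamma_{j-3}$. So by (a) nobody decided quietly in stages $1,\dots,j-3$, and by (c) nobody announced in them. Therefore all $k$ members tossed their coin in stage $j-3$, and the event
\[
H_j=\{\Delta\le3\gamma_{j-1}\}\cap\{h_{j-3}=0\}
\]
holds. The variables $\theta$, $h_{j-3}$ and $Y_j$ are independent. With $X=8(n/(k\Lambda))^{1/4}$, inequality \eqref{eq:gap} gives
\[
\Pr[H_j]\le(12\cdot2^{-j}+2^{-s})(1-a_{j-3})^k\le(12\cdot2^{-j}+2^{-s})\,e^{-(2^j/X)^4}.
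\]
The stages $j\ge4$ thus cost, in expectation, at most
\[
5k\Lambda\sum_{j\ge4}\bigl(12\cdot2^j+2^{-s}4^j\bigr)e^{-(2^j/X)^4}=O\bigl(k\Lambda(X+2^{-s}X^2)\bigr),
\]
because the terms grow geometrically while $2^j\le X$ and decay doubly exponentially afterwards. Substituting $X$ gives the claimed bound.
\end{proof}

\begin{corollary}\label{cor:implicit}
Implicit agreement can be solved with high probability
\begin{enumerate}
\item[(i)] in $O(\log n)$ rounds with $O(n^{1/4}\log^{3/2}n+2^{-s}\sqrt n\log n)$ expected messages;
\item[(ii)] for every fixed $r\ge1$, in $4(r+1)$ rounds with $O(n^{\beta}\log^2n)$ expected messages, where $\beta=1/(4-2^{1-r})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each node joins $S$ independently with probability $2\ln n/n$. Then $S$ is empty with probability at most $n^{-2}$, and $\mathbb E[k]=2\ln n$. The bound of Theorem~\ref{thm:upper} is concave in $k$, so Jensen's inequality gives (i).

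For (ii) take $s=\lceil\log_2n\rceil$ and $\gamma=(\Lambda/n)^\beta$. For $j\le r$ let $\gamma_j=\gamma^{1-2^{-j}}$ and $a_j=0$. Let $\gamma_{r+1}=(\Lambda/n)^{1/4}$ and $a_{r+1}=1$. The accuracies decrease, since $\beta(1-2^{-r})\le1/4$. By fact (b), on $G$ stage $j$ is executed only if $\Delta\le3\gamma_{j-1}$, which has probability $O(\gamma_{j-1})$. The expected cost per member is therefore $O(\Lambda\gamma_{j-1}/\gamma_j^2)=O(\Lambda/\gamma)$ for each stage $j\le r$. For the last stage it is $O(\gamma_r\sqrt{n\Lambda})$, which is also $O(\Lambda/\gamma)$ because $\sqrt{n/\Lambda}=\gamma^{-2+2^{-r}}$.
\end{proof}

\section{Quantum Agreement in Complete Networks}

In the quantum routing model \cite{DMP25}, every directed edge carries a register that holds either a message of $O(\log n)$ qubits or a \emph{vacuum} symbol. Nodes apply local quantum operations to their memory and their edge registers, and in each round the registers are delivered. In particular, a node can send a message through port $i$ controlled on a register $|i\rangle$. The cost of a round is the largest number of non-vacuum registers in any branch of the superposition. Expectations are taken over coin tosses and measurement outcomes. The global coin is classical, and no entanglement is shared in advance.

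We use the following theorem of Brassard, H{\o}yer, Mosca and Tapp \cite[Theorem 12]{BHMT}. Let $x\in\{0,1\}^n$ have a fraction $p$ of ones. For each integer $m\ge1$, there is a quantum procedure that makes $O(m)$ calls to the oracle $|i,z\rangle\mapsto|i,z\oplus x_i\rangle$ and, with probability at least $8/\pi^2$, returns $\tilde p$ with
\[
|\tilde p-p|\le2\pi\sqrt{p(1-p)}/m+\pi^2/m^2 .
\]
Take $m=8\cdot2^j$ and the median of $O(\log n)$ runs. This gives a procedure $\textsc{Estimate}(j)$ that makes $O(2^j\log n)$ calls and is within $2^{-j}$ of $p$ with probability at least $1-n^{-4}$.

A member implements the oracle as follows, where index $0$ stands for itself and the other indices for its ports. Index $0$ is handled locally. For the others, in an odd round the member sends the qubit $z$ through port $i$, controlled on $i$. Every node, on each of its ports, applies the unitary that fixes the vacuum and adds the node's input to a received qubit. It returns the register through the same port in the next round, and the member swaps the qubit back, again controlled on $i$.

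Afterwards all edge registers are in the vacuum state and no recipient keeps a record, so the oracle is implemented exactly. A call costs two rounds and at most two messages. Different members never use the same directed edge in the same round, so their calls do not interfere.

\begin{algorithm}[ht]
\caption{Quantum Subset Agreement}\label{alg:quantum}
\begin{enumerate}
\item Using the global coin, choose $T\in\{0,\dots,n-1\}$ uniformly and set $\theta=(T+\frac12)/n$.
\item In stage $j=1,\dots,J$, where $J=\lceil\log_2n\rceil+3$, each undecided member computes $\hat p=\textsc{Estimate}(j)$. If $|\hat p-\theta|>2^{-j}$, it decides $1$ when $\hat p>\theta$ and $0$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:quantum}
In the quantum routing model with a global coin, subset agreement can be solved with high probability using $O(k\log^2n)$ expected messages, and implicit agreement using $O(\log^3n)$ expected messages. The expected time until the last decision is $O(\log^2n)$.
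\end{theorem}

\begin{proof}
With probability at least $1-Jn^{-3}$, every estimate computed in Algorithm~\ref{alg:quantum} is accurate. Assume this, and let $\Delta=|p-\theta|$. A member that decides has $\hat p$ on the same side of $\theta$ as $p$. So all decisions are equal, and they are valid because $0<\theta<1$. A member that does not decide in stage $j$ has $\Delta\le2\cdot2^{-j}$. Since $p$ is a multiple of $1/n$, we have $\Delta\ge1/(2n)>2\cdot2^{-J}$. Hence every member decides by stage $J$.

By the same observation, the probability that any member executes stage $j\ge2$ is at most
\[
\Pr[\Delta\le4\cdot2^{-j}]+Jn^{-3}\le8\cdot2^{-j}+1/n+Jn^{-3}=O(2^{-j}),
\]
where we used $2^{-j}\ge1/(16n)$. Stage $j$ takes $O(2^j\log n)$ rounds and $O(k2^j\log n)$ messages. Each of the $J$ stages therefore contributes $O(\log n)$ rounds and $O(k\log n)$ messages in expectation. For implicit agreement, choose $S$ as in Corollary~\ref{cor:implicit}.
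\end{proof}

\section{Lower Bound}

We return to classical algorithms and bound the tail of the number of messages. Throughout this section, $\eps=1/400$ and $c=\eps^2/36$.

\begin{theorem}\label{thm:lower}
Let $A$ be an algorithm that uses $s\le\infty$ shared bits and errs with probability at most $\delta$ on every instance. Let $\tau(M)$ be the largest probability, over all instances, that $A$ sends more than $M$ messages.
\begin{enumerate}
\item[(i)] If $A$ solves implicit agreement, then for every integer $1\le M\le c\sqrt n$,
\[
\delta+\tau(M)\ge c\max\{M^{-1/2},2^{-s}\}.
\]
\item[(ii)] If $A$ solves subset agreement for a known size $2\le k\le n/2$, then for every integer $1\le M\le c\sqrt{kn}$,
\[
\delta+\tau(M)\ge c\max\{(1+M/k)^{-1/2},2^{-s}\}.
\]
\end{enumerate}
In particular, if $\delta\le1/n$, the expected number of messages is $\Omega(n^{1/4}+2^{-s}\sqrt n)$ in case (i), and $\Omega(k^{3/4}n^{1/4}+2^{-s}\sqrt{kn})$ in case (ii). This holds even with unique identifiers.
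\end{theorem}

The last statement follows by taking the largest permitted $M$, since some instance has expected cost at least $M\tau(M)$.

Part (i) is also tight in $\delta$. For $n^{-1/4}\le\delta\le c/2$, the choice $M=\lfloor(c/2\delta)^2\rfloor$ shows that $\Omega(1/\delta)$ expected messages are needed. Conversely, run Algorithm~\ref{alg:classical} on a random subset with $\gamma_j=2^{-j}$ and no announcements. Stop at the first stage with $\gamma_j\le\delta/4$, and let the remaining members decide their opinions. With $S\ne\emptyset$ and on $G$, this fails only if $\Delta\le\gamma_j$. So the error is at most $\delta$, and by \eqref{eq:gap} and fact (b) the expected cost is $O(\delta^{-1}\log^2n)$. The complexity is thus $\tT(\min\{1/\delta,n^{1/4}\})$ for all $1/n\le\delta\le c/2$.

The rest of the section proves Theorem~\ref{thm:lower}, first for anonymous nodes. In case (i) put $k=0$ and $f=M$. In case (ii) fix the set $S$ and put $f=\lfloor2M/(\eps k)\rfloor$. \emph{We fix the value of the global coin}, and condition all probabilities on it until the end of Lemma~\ref{lem:implicit}.

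In the \emph{$p$-execution}, the inputs are independent and equal to $1$ with probability $p$, and the ports of each node are wired by an independent uniform permutation. Call $p$ \emph{good} if the $p$-execution errs with probability at most $\eps$, and sends more than $M$ messages with probability at most $\eps$. We will show that the points
\[
p_j=\sin^2\frac{\pi j}{4N}\quad(0\le j\le2N),\qquad\text{where }N=\bigl\lceil8\sqrt{f+1}\,\bigr\rceil,
\]
cannot all be good. Note that $p_0=0$, $p_N=1/2$ and $p_{2N-j}=1-p_j$.

Consecutive points are hard to tell apart. The laws of $f+1$ independent bits with bias $p_j$ and with bias $p_{j+1}$ have Bhattacharyya coefficient $\cos^{f+1}(\pi/4N)$. Their total variation distance is therefore at most
\begin{equation}\label{eq:tv}
\sqrt{1-\cos^{2(f+1)}(\pi/4N)}\le\sqrt{f+1}\cdot\frac{\pi}{4N}<\frac1{10}.
\end{equation}

The \emph{type} of a node consists of its input and its whole tape of private coins. A node is an \emph{initiator} if it is a member, or if it would eventually send a message when it receives none. For a non-member this depends only on its type. Let $I$ be the set of initiators. Every non-member in $I$ sends or receives a message, so $|I|\le k+2M$ in an execution with at most $M$ messages.

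We reveal the $p$-execution gradually. At the start we reveal $I$ and the types of its nodes. These nodes are \emph{touched}, and each forms its own \emph{cloud}. We then process the messages one at a time, round by round. A message sent through a port whose destination is still unknown \emph{opens a link}. Its destination is uniform among the nodes not yet linked to the sender, and its arrival port is uniform among the unlinked ports of the destination.

If the destination is untouched, we reveal its type, which is distributed as a random type conditioned on not being an initiator. The destination then becomes touched and joins the sender's cloud. If the destination is already touched, we say that a \emph{collision} occurs. The \emph{weight} of a cloud is the number of links opened by its nodes. The weights sum to at most the number of messages.

We compare clouds with an idealized process. A \emph{$p$-tree} is a run of $A$ on a network that starts as a single root and grows on demand. Whenever a node sends a message through an unlinked port, a \emph{fresh} node is attached there, by a uniformly random one of its own $n-1$ ports. A fresh node is a non-member with an independent random type, whose input is $1$ with probability $p$. It is taken to have run $A$ from round $1$ without receiving anything, and any messages it sent before being attached are discarded.

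\begin{lemma}\label{lem:couple}
Let $p$ be good. Let $U=I$ in case (i), and let $U$ be a fixed pair of members in case (ii). The $p$-execution can be coupled with $p$-trees rooted at the nodes of $U$, having the same root types and otherwise independent, so that the following event has probability at most $\eps$: at most $M$ messages are sent, the clouds of $U$ have total weight at most $f$, and the runs of these clouds do not coincide with the trees.
\end{lemma}

\begin{proof}
Let $\alpha$ be the probability that a non-member is an initiator. The number of such initiators is binomial with mean $(n-k)\alpha$, and it is at most $2M$ with probability greater than $1/2$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. Hence $(n-k)\alpha\le2M+1$, and so $\alpha\le6M/n$.

When a cloud of $U$ opens a link to an untouched node, give that node the arrival port and the type of the corresponding fresh node of the tree. If that type is an initiator type, draw a non-initiator type independently instead. The node has the correct conditional law either way, and its arrival port is uniform because it had no links.

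Declare a \emph{failure} if such a redraw is needed, or if a collision involves a cloud of $U$ as sender or recipient. After a failure, continue the execution with independent randomness. Until a failure occurs, the clouds of $U$ have no links other than their tree links, and so they run exactly as the trees do.

It suffices to consider $|I|\le k+2M$, and to count failures among the first $M$ messages and while the clouds of $U$ have opened at most $f$ links. During this period at most $k+3M$ nodes are touched, and every new link has at least $n/2$ possible destinations. The clouds of $U$ contain at most $h+f$ nodes, where $h=2M$ in case (i) and $h=2$ in case (ii).

Each of the at most $f$ links opened by these clouds causes a failure with conditional probability at most $2(k+3M)/n+\alpha$. Each of the at most $M$ other links does so with conditional probability at most $2(h+f)/n$. The total is at most
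\[
(2fk+14fM+2Mh)/n .
\]
In case (i) this is $18M^2/n\le\eps$. In case (ii), since $M\le c\sqrt{kn}\le cn$, it is at most $4c/\eps+28c^2/\eps+4c\le36c/\eps=\eps$.
\end{proof}

\begin{lemma}\label{lem:subset}
In case (ii), some $p_j$ is not good.
\end{lemma}

\begin{proof}
Consider a $p$-tree whose root is a member with a random type of bias $p$. Let $y_b(p)$ be the probability that the tree has at most $f$ fresh nodes and its root decides $b$. This event depends on $f+1$ input bits, taken in order of attachment, and on other randomness whose law does not involve $p$. By \eqref{eq:tv},
\begin{equation}\label{eq:step}
|y_0(p_j)-y_0(p_{j+1})|<1/10 .
\end{equation}

Let $p$ be good. In an execution with at most $M$ messages, the clouds of a uniformly random pair of members have expected total weight at most $2M/k$. By Markov's inequality and averaging, there is a fixed pair $U$ such that, with probability at least $1-2\eps$, at most $M$ messages are sent and the clouds of $U$ have weight at most $f$.

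Apply Lemma~\ref{lem:couple} to this pair, and exclude also the executions that err. With probability at least $1-4\eps$, two independent trees both have at most $f$ fresh nodes and their roots decide the same bit, which is valid in the execution. Thus $y_0(p)^2+y_1(p)^2\ge1-4\eps$. As $y_0(p)+y_1(p)\le1$, one of the two values is at least $1-4\eps$ and the other is at most $4\eps$. By validity, the large one is $y_0$ if $p=0$, and $y_1$ if $p=1$. If all $p_j$ were good, $y_0$ would drop from at least $1-4\eps$ to at most $4\eps$ in one step, contradicting \eqref{eq:step}.
\end{proof}

For implicit agreement there are no designated deciders, so we follow all nodes at once. A \emph{$p$-forest} consists of $n$ independent $p$-trees whose roots are non-members with random types of bias $p$. A root that is not an initiator stays alone, but it may still decide. Let $Z_b$ be the event that some node of the forest decides $b$, and let $z_b(p)$ be its probability. Call the forest \emph{small} if it has at most $M$ fresh nodes.

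\begin{lemma}\label{lem:forest}
In case (i), let $p$ be good. With probability at least $1-4\eps$, the $p$-forest is small and exactly one of $Z_0,Z_1$ holds. If $p\in\{0,1\}$, this is true with $Z_p$ as the event that holds. Moreover, $z_0(p)z_1(p)\le24\eps$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:couple} provides the trees rooted in $I$. For each $v\notin I$, draw a non-initiator type $\sigma_v$, independently of everything revealed so far. Use it as the type of root $v$ in the forest. Use it also as the type of $v$ in the execution if $v$ is never touched. Both the forest and the execution then have the correct laws.

Suppose that at most $M$ messages are sent and the clouds coincide with the trees. Then the forest is small. The execution and the forest have the same set of decided bits, unless the following happens for some $b$: some roots outside $I$ decide $b$, and all of them are touched in the execution. By exchangeability, a uniformly chosen such root is uniform among the at least $n-2M$ nodes outside $I$, of which at most $M$ are touched. So this exception has probability at most $2M/(n-2M)\le\eps$.

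We have excluded four events of probability at most $\eps$ each: too many messages, the event of Lemma~\ref{lem:couple}, the exception above, and an error of $A$. This proves the first two claims.

For the third, the trees are independent and identically distributed. So the first $\lfloor n/2\rfloor$ of them contain a decision $0$ with probability at least $z_0(p)/3$. Independently, the others contain a decision $1$ with probability at least $z_1(p)/2$. Hence $z_0(p)z_1(p)/6\le\Pr[Z_0\cap Z_1]\le4\eps$.
\end{proof}

\begin{lemma}\label{lem:implicit}
In case (i), some $p_j$ is not good.
\end{lemma}

\begin{proof}
Suppose that all $p_j$ are good. Say that $p$ \emph{favors} $b$ if, with probability at least $3/4$, the $p$-forest is small and $Z_b$ holds. By Lemma~\ref{lem:forest}, $p_0$ favors $0$. We show that if $p=p_j$ favors $0$ and $j<N$, then so does $p'=p_{j+1}$.

Consider a hybrid forest whose roots have bias $p$ and whose fresh nodes have bias $p'$. Let the fresh nodes take their inputs, in order of attachment, from one sequence of independent bits. The event that the forest is small and $Z_0$ holds depends only on the first $M$ bits of this sequence, together with randomness that has the same law in the hybrid forest and in the $p$-forest. By \eqref{eq:tv}, the hybrid forest satisfies $Z_0$ with probability at least $3/4-1/10$.

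Next we change the roots. Since $p\le p'\le1/2$, we have $p'\ge p/2$ and $1-p'\ge(1-p)/2$. So a bit of bias $p'$ is an equal mixture of a bit of bias $p$ and a bit of some other bias. A $p'$-forest can therefore be obtained from the hybrid forest by keeping each tree independently with probability $1/2$ and replacing the others. A given tree containing a decision $0$ is kept with probability $1/2$. Thus
\[
z_0(p')\ge\tfrac12\bigl(\tfrac34-\tfrac1{10}\bigr)>\tfrac3{10}.
\]
Lemma~\ref{lem:forest} now gives $z_1(p')\le80\eps$. By the same lemma, the $p'$-forest is small and satisfies $Z_0$ with probability at least $1-84\eps\ge3/4$. So $p'$ favors $0$.

By induction, $p_N=1/2$ favors $0$. The symmetric argument, descending from $p_{2N}=1$, shows that $1/2$ favors $1$. Then $z_0(1/2)z_1(1/2)\ge9/16>24\eps$, contradicting Lemma~\ref{lem:forest}.
\end{proof}

We now let the global coin vary. By Lemmas~\ref{lem:subset} and~\ref{lem:implicit}, for each of its values some $p_j$ is not good. The $2N+1$ points do not depend on the coin. Hence some $p_j$ is not good with probability at least $1/(2N+1)$. If $s$ is finite, each coin value has probability $2^{-s}$, so some $p_j$ is not good with probability at least $2^{-s}$.

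On the other hand, by Markov's inequality, any fixed $p_j$ is not good with probability at most $(\delta+\tau(M))/\eps$. Therefore
\begin{equation}\label{eq:final}
\delta+\tau(M)\ge\eps\max\Bigl\{\frac1{2N+1},\,2^{-s}\Bigr\}.
\end{equation}
Here $2N+1\le19\sqrt{f+1}$. Also $f+1\le2M$ in case (i), and $f+1\le800(1+M/k)$ in case (ii). This proves both inequalities of the theorem for anonymous nodes, even with $2c$ in place of $c$ on their right-hand sides.

Finally, suppose that $A$ relies on unique identifiers from $\{1,\dots,n^4\}$. As in \cite{KPPRT}, let each anonymous node draw an identifier with its private coins and then run $A$. The identifiers are distinct except with probability at most $n^{-2}$, so $\delta$ and $\tau(M)$ each grow by at most $n^{-2}$. The right-hand side of \eqref{eq:final} is $\Omega(n^{-1/4})$, so the spare factor of $2$ absorbs this loss. This completes the proof of Theorem~\ref{thm:lower}. \qed

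\section{Conclusion}

With a global coin, implicit agreement in complete networks takes $\tT(n^{1/4})$ expected messages classically, and polylogarithmically many with quantum routing. Several questions remain:
(1) Is the trade-off between rounds and messages in Corollary~\ref{cor:implicit}(ii) optimal, or can $\tO(n^{1/4})$ messages be achieved in constant time?
(2) What are the exact logarithmic factors in the classical and quantum bounds?
(3) How does the complexity grow with the number of possible input values?

\begin{thebibliography}{99}

\bibitem{AdW} A. Ambainis and R. de Wolf. Average-case quantum query complexity. \emph{Journal of Physics A} 34, 2001.

\bibitem{AMP} J. Augustine, A. R. Molla and G. Pandurangan. Sublinear message bounds for randomized agreement. In \emph{PODC}, 2018.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics} 305, 2002.

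\bibitem{DMP25} F. Dufoulon, F. Magniez and G. Pandurangan. Quantum communication advantage for leader election and agreement. In \emph{PODC}, 2025.

\bibitem{DMP26} F. Dufoulon, F. Magniez and G. Pandurangan. Tight communication bounds for distributed algorithms in the quantum routing model. arXiv:2602.15529, 2026.

\bibitem{HIKLY} M. Hopkins, R. Impagliazzo, D. Kane, S. Liu and C. Ye. Replicability in high dimensional statistics. In \emph{FOCS}, 2024.

\bibitem{ILPS} R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.

\bibitem{KM} M. Kumar and A. R. Molla. On the message complexity of fault-tolerant computation: leader election and agreement. \emph{IEEE Transactions on Parallel and Distributed Systems} 34, 2023.

\bibitem{KPPRT} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson and A. Trehan. Sublinear bounds for randomized leader election. \emph{Theoretical Computer Science} 561, 2015.

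\bibitem{LLMR} F. Le Gall, M. Luce, J. Marchand and M. Roget. Exponential quantum advantage for message complexity in distributed algorithms. Preprint, 2025.

\bibitem{MRWW} D. Malkhi, M. Reiter, A. Wool and R. Wright. Probabilistic quorum systems. \emph{Information and Computation} 170, 2001.

\bibitem{Rabin} M. O. Rabin. Randomized Byzantine generals. In \emph{FOCS}, 1983.

\end{thebibliography}
\end{document}
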